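\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,palatino}
\usepackage{natbib}
\allowdisplaybreaks
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\lsig}{\underline{\sigma}}

\title{Waiting for Fake News with a Large Bias\\ and a General Hazard Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of \citet{B2023}, a principal waits for conclusive news that a biased agent may secretly fabricate. That paper solves the model when the hazard rate of real news is decreasing and the agent wants to search for longer than the principal. I remove both restrictions and allow all mixed strategies. Under two weak conditions, neither of which can be dropped from the uniqueness claim, an equilibrium with beneficial search exists exactly when the probability of a manipulative agent is below a threshold, and its faking strategy, response to news, and payoff to the principal are unique. For decreasing hazard rates I obtain the equilibrium in closed form, which settles the case left open in the original paper. I also correct that paper's condition for the existence of an equilibrium without beneficial search, and show that a credibility requirement restores its uniqueness conclusion.
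\end{abstract}

\section{Introduction}

A regulator is waiting for the outcome of a product study, knowing that the manufacturer may be able to forge a favorable result. The manufacturer can have two reasons to do so. He may fear that the regulator is about to close the file. Or he may gain so much from approval, relative to rejection, that he is no longer willing to wait for the truth. Moreover, a study need not report at a steadily declining rate. Results may be unlikely at first and then cluster around scheduled reviews.

\citet{B2023} introduces a model of this situation and solves it when only the first motive is present. He assumes that the hazard rate of real news is decreasing, that the principal's ideal search is finite, and that the agent's ideal search is longer than hers. His main result (Propositions 1 and 2) is that an equilibrium in which the principal benefits from search exists if and only if the probability $\sigma$ of a manipulative agent is below a threshold $\bar\sigma$, and that it is then unique. He leaves open the case of a large bias, in which the agent's ideal search is the shorter one.

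My main result, Proposition \ref{main}, extends this theorem to large biases and to hazard rates of any shape. Beneficial search is possible exactly when $\sigma$ is below a threshold $\sigma^*$. The faking strategy, the response to news, and the principal's payoff are then unique. A higher $\sigma$ means more faking and less trust at every date, and a lower payoff for both players. The result excludes two situations: the agent is exactly indifferent about waiting on a set of dates of positive measure, or both players may be willing to wait forever. Examples show that uniqueness can fail in each.

For decreasing hazard rates, Proposition \ref{four} gives the equilibrium explicitly. With a large bias it has up to four phases. Search is undistorted at first. Next comes a phase of preemption, in which the agent fakes and the principal quits at random. Then comes a phase of doubt, in which she never quits but sometimes rejects favorable news. Finally, trust is restored and search is undistorted again. When $\sigma$ is small there is doubt but no preemption, which reverses the pattern under a small bias.

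I then turn to equilibria without beneficial search. They exist exactly when $\sigma$ reaches a second threshold $\lsig\le\sigma^*$. Proposition 3 of \citet{B2023} asserts that the two thresholds coincide under his assumptions. I show that under those assumptions $\lsig$ is always strictly smaller. The additional equilibria rely on a threat by the agent that is not credible, however. Once such threats are excluded, the outcome under a decreasing hazard rate is unique for every $\sigma\neq\sigma^*$.

\medskip
\noindent\textbf{Related Literature.} The model, the preemption phase, and its faking and stopping rates are due to \citet{B2023}. A phase of doubt with random faking and random approval is due to \citet{BT2024}, and I borrow their term. Their principal has no outside option, and doubt begins at time zero. Here its starting date is endogenous, and its length is limited by the principal's option to quit. \citet{EGMSW2022} study a stopping problem in which an informed agent manipulates a diffusion signal.

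Pinning down an equilibrium by requiring that the strategic type be exhausted at the right moment is familiar from reputational wars of attrition \citep{KW1982,AG2000}. With a general hazard rate there is no fixed sequence of phases to which this condition can be applied. I instead prove a comparison result that orders all candidate equilibria. Existence follows from the standard devices of penalization and shooting.

\section{Model}

The game is that of \citet{B2023}. Time is continuous. The principal ends the game, whenever she wishes, by taking one of two actions. The safe action pays $\theta$ to her and $\beta$ to the agent. The risky action pays $\omega\in\{0,1\}$ to both. Neither player knows $\omega$, and $\mu=\Pr(\omega=1)$ satisfies $0<\beta<\mu<\theta<1$. Payoffs are discounted at rate $\rho>0$, and never acting pays zero.

Real news reveals $\omega$ at an independent random time with hazard rate $H$. I require only that $H:[0,\infty)\to(0,\infty)$ be Borel and integrable on bounded intervals. With probability $\sigma\in(0,1)$ the agent is manipulative and can, at any date, produce fake news that looks like real news of $\omega=1$. Otherwise he is passive. His type is private, and ``the agent'' means the manipulative type. There is at most one arrival, real or fake, and the principal acts as soon as it occurs. Silence says nothing about $\omega$, so she takes the safe action if she stops without news.

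Let $D(t)=\exp\{-\int_0^t(\rho+H)\}$ and $L(\sigma)=-\ln(1-\sigma)$, and define
\[
k=\frac{\mu(1-\theta)H}{\theta-\mu},\quad c=\frac{\rho\theta}{\theta-\mu},\quad
\ell=\frac{\mu(1-\beta)H}{\mu-\beta},\quad b=\frac{\rho\beta}{\mu-\beta},
\]
\[
m=\ell-b-\rho-H=\frac{\beta(1-\mu)H-\rho\mu}{\mu-\beta}.
\]
Integrals written without a differential are with respect to time. Because $\int_t^\infty D(\rho+H)=D(t)$, the functions $D$, $Dk$ and $D\ell$ are integrable on $[0,\infty)$.

\medskip
\noindent\textbf{First-Best Benchmarks.} Suppose that all news is real, and that one player waits until $t$ and then takes his or her preferred action. The payoffs are
\[
u_P^{FB}(t)=\theta+(\theta-\mu)B(t),\quad\text{where } B(t)=\int_0^tD(k-c),\qquad
u_A^{FB}(t)=\mu+(\mu-\beta)\int_0^tDm .
\]
Here $k-c$ has the sign of $H-\phi_P$ and $m$ has the sign of $H-\phi_A$, where
\[
\phi_P=\frac{\rho\theta}{\mu(1-\theta)},\qquad \phi_A=\frac{\rho\mu}{\beta(1-\mu)} .
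\]
Let $\tau_P$ be the smallest maximizer of $B$ on $[0,\infty]$. I take $\tau_P>0$, since otherwise search is worthless even without faking. Two conditions appear in the results.
\begin{itemize}
\item[(N)] The set $\{t<\tau_P:H(t)=\phi_A\}$ has Lebesgue measure zero.
\item[(F)] Either $B(\infty)<B(\tau_P)$, or $\limsup_{t\to\infty}H(t)<\phi_A$.
\end{itemize}
Given the other parameters, (N) fails for at most countably many $\beta$. Condition (F) says that endless search is not first best for the principal, or that the agent eventually strictly prefers to stop. \citet{B2023} assumes that $H$ is decreasing, that $H(0)>\phi_P>H(\infty)$ (his A1), and that $\phi_P>\phi_A$ (his A2). These assumptions imply (N) and (F).

\section{Equilibrium Analysis}

\subsection{Preliminaries}

\paragraph{Strategies.} The agent draws a faking time from $F_A$ and the principal draws a stopping time from $F_P$. Both are arbitrary distributions on $[0,\infty]$. After favorable news at $t$, the principal takes the risky action with probability $a(t)$, where $a$ is Borel. As in the original model, stopping takes precedence over a simultaneous arrival. For finite $t$, let $x(t)=1-\sigma F_A(t)$ and $y(t)=1-F_P(t)$. On $[0,\infty)$ write
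\[
\sigma\,dF_A=\lambda x\,dt+dJ ,
\]
where the measure $J$ is singular. Thus $\lambda$ is the rate of faking as the principal perceives it. Her posterior after favorable news is $\mu(H+\lambda)/(\mu H+\lambda)$, which exceeds $\theta$ exactly when $\lambda<k$. On the null set that carries $J$, it is $\mu$.

\paragraph{Payoffs.} If the faking time is $s$ and the stopping time is $t$, a player whose safe payoff is $\gamma$ receives
\begin{equation}\label{pure}
\gamma+\int_0^{\min\{s,t\}}D\,[a\mu(1-\gamma)H-\rho\gamma]+\mathbf 1\{s<t\}D(s)a(s)(\mu-\gamma).
\end{equation}
Averaging, the payoffs from stopping at $t$ and from faking at $t$ are
\begin{align}
u_P(t)&=\theta+(\theta-\mu)\Big[\int_0^tDx\,\{a(k-\lambda)-c\}-\int_{[0,t)}Da\,dJ\Big],\label{uP}\\
u_A(t)&=\beta+(\mu-\beta)\Big[\int_0^tDy\,(a\ell-b)+D(t)y(t)a(t)\Big].\label{uA}
\end{align}
The last term of \eqref{uA} is zero at $t=\infty$.

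\paragraph{Equilibrium.} A profile $(F_A,F_P,a)$ is an equilibrium if
\begin{enumerate}
\item[(E1)] $F_A$ is carried by the maximizers of $u_A$;
\item[(E2)] $a=1$ almost everywhere on $\{\lambda<k\}$, $a=0$ almost everywhere on $\{\lambda>k\}$, and $a=0$ $J$-almost everywhere;
\item[(E3)] $F_P$ is carried by the maximizers of $u_P$.
\end{enumerate}
This includes every equilibrium in the sense of \citet{B2023}, who excludes singular continuous strategies and imposes optimality of $a$ at every date. The equilibria constructed below also satisfy the latter requirement. I identify functions $\lambda$ or $a$ that agree almost everywhere.

Denote the equilibrium payoffs by $U_P$ and $U_A$. Search is \emph{beneficial} if $U_P>\theta$, and the equilibrium is \emph{active} if $F_P(0)<1$. Because $u_P(0)=\theta$, an equilibrium with beneficial search is active.

\subsection{Equilibrium With Beneficial Search}

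An active equilibrium can be described by two functions. Let $v(t)$ be the acceptance probability at which faking at $t$ would give the agent exactly his equilibrium payoff. This number may exceed one. Let $\theta+(\theta-\mu)w(t)$ be the principal's continuation value. If $v>1$, the agent does not fake. If $v<1$, the principal must sometimes reject favorable news, which requires enough faking to make her indifferent. She quits only if $w=0$.

Formally, a \emph{path} is a list $(\lambda,y,v,w)$ of nonnegative Borel functions on $[0,\tau_P)$ such that $\lambda\le k$, the total $\Lambda=\int_0^{\tau_P}\lambda$ is finite, $y$ is nonincreasing and right-continuous with values in $(0,1]$, and, with $x(t)=\exp\{-\int_0^t\lambda\}$:
\begin{enumerate}
\item[(P1)] $V\equiv Dyv$ is absolutely continuous, and $V'=Dy\,(b-\ell\min\{v,1\})$;
\item[(P2)] $W\equiv Dxw$ satisfies $W(t)=\int_t^{\tau_P}Dx\,(k-c-\lambda)$;
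\item[(P3)] almost everywhere, $\lambda=k$ if $v<1$ and $\lambda=0$ if $v>1$;
\item[(P4)] the measure $-dy$, including an atom $1-y(0)$ at zero, is carried by $\{w=0\}$.
\end{enumerate}
Values of $V$ and $W$ at $\tau_P$ are understood as limits. The definition does not involve $\sigma$.

\begin{prop}\label{struc}(Structure of Active Equilibria.)
\begin{enumerate}
\item[(i)] In an active equilibrium, $J=0$ and $\lambda=0$ after $\tau_P$. On $[0,\tau_P)$, the pair $(\lambda,y)$ is part of a path, $a=\min\{v,1\}$ almost everywhere, and
\begin{equation}\label{pay}
U_P=\theta+(\theta-\mu)w(0),\qquad U_A=\beta+(\mu-\beta)V(0).
\end{equation}
Moreover $\Lambda\le L(\sigma)$, with equality under {\normalfont(F)}.
\item[(ii)] Conversely, take a path with $\Lambda=L(\sigma)$, or with $\Lambda<L(\sigma)$ and $V(\tau_P)=0$. On $[0,\tau_P)$ set $F_A=(1-x)/\sigma$, $F_P=1-y$ and $a=\min\{v,1\}$. Put the rest of $F_A$ at $\infty$ and the rest of $F_P$ at $\tau_P$, and set $a=1$ from $\tau_P$ on. This is an active equilibrium with payoffs \eqref{pay}.
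\end{enumerate}
\end{prop}

The key step is that paths never cross.

\begin{lemma}\label{rank}(Comparison.) Assume {\normalfont(N)}, and take two paths with $w_1(0)\ge w_2(0)$. Then $\Delta\equiv Dx_1(w_1-w_2)$ is nonnegative and nonincreasing, $\lambda_1\le\lambda_2$ almost everywhere, and $\min\{v_1,1\}\ge\min\{v_2,1\}$ everywhere. If $w_1(0)>w_2(0)$, then also $\Lambda_1<\Lambda_2$ and $V_1(0)>V_2(0)$.
\end{lemma}

To see the idea, suppose that at some date the principal is better off on the first path but the agent is not. She does not quit on the first path, so the agent can be held to a low payoff there only by skepticism. Skepticism requires faking, and faking hurts the principal. Her advantage must therefore come from a still later date. This reasoning applies all the way to $\tau_P$, where no advantage remains.

The paths thus form an ordered family, and the equation $\Lambda=L(\sigma)$ selects from it.

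\begin{prop}\label{main}(Equilibrium With Beneficial Search.) Assume {\normalfont(N)}. There is $\sigma^*\in(0,1]$ such that an equilibrium with beneficial search exists if and only if $\sigma<\sigma^*$. If {\normalfont(F)} also holds, then $\sigma^*<1$, and these equilibria have the following properties.
\begin{enumerate}
\item[(i)] For each $\sigma<\sigma^*$, they all have the same $F_A$, the same $a$, and the same $U_P$. Except at countably many $\sigma$, they also have the same $U_A$.
\item[(ii)] As $\sigma$ rises from $0$ to $\sigma^*$, the faking rate $\lambda$ weakly rises and the response $a$ weakly falls at almost every date. The payoff $U_A$ falls strictly. The payoff $U_P$ falls strictly and continuously from $u_P^{FB}(\tau_P)$ to $\theta$.
\end{enumerate}
\end{prop}

\begin{remark}
Neither condition can be dropped from part (i), and $F_P$ need not be unique. Each example below is a family of paths to which Proposition \ref{struc}(ii) applies.

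(a) \emph{Without} (N). Let $H=\phi_A>\phi_P$ on $[0,1]$ and $H<\phi_P$ afterward. Then $\tau_P=1$, and $y=v=1$ forms a path with any $0\le\lambda\le k-c$. For small $\sigma$ there is a continuum of equilibrium faking strategies.

(b) \emph{Without} (F). Let $\phi_A<\phi_P$ and $H(t)=\phi_P+e^{-t}$, so that $\tau_P=\infty$. Before a date $s$, set $\lambda=0$, $y=1$ and $D(v-1)=\int_t^sDm$. From $s$ on, set $\lambda=k-c$, $y'=-my$ and $v=1$. Since $V(\infty)=0$, every sufficiently large $s$ gives an equilibrium, with $U_P=u_P^{FB}(s)$.

(c) \emph{The stopping strategy.} Let $H>\phi_A$ everywhere. Let $H-\phi_P$ be positive on $[0,1)\cup[2,3)$ and negative elsewhere, with $B(3)>B(1)$. Use the construction in (b) on $[0,3)$, with $s\in(2,3)$ such that $B(s)=B(1)$, and take $\sigma=1-e^{-\Lambda}$. Then $w(1)=0$ and $v(1)>1$. We may insert a stopping atom at date $1$ of any size $p\le1-1/v(1)$, setting $v(1^-)=(1-p)v(1)$ and solving (P1) backward. Both $F_P$ and $U_A$ vary with $p$.
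\end{remark}

\subsection{Closed Forms}

Consider first a decreasing hazard rate.
\begin{itemize}
\item[(M)] $H$ is continuous and nonincreasing, and takes each of the values $\phi_A,\phi_P$ at most once.
\end{itemize}
Let $\tau_A=\inf\{t:H(t)\le\phi_A\}$ be the agent's first-best duration. Under (M), condition (N) holds, and (F) means that $\min\{\tau_A,\tau_P\}<\infty$.

Suppose that $\tau_A<\tau_P$, the case left open by \citet{B2023}. If a phase of doubt ends at $r\in(\tau_A,\tau_P)$, the agent is indifferent during it when news is accepted with probability
\[
\alpha_r(t)=1+\frac1{E(t)}\int_t^rEm,\qquad\text{where } E(t)=\exp\Big\{\int_0^t(b+m)\Big\}.
\]
The phase begins at $s(r)=\min\{t\ge0:\alpha_r(t)\le1\}$. The principal's gain from sitting through doubt on $[s,r]$ and then waiting until $\tau_P$ is proportional to
\[
\Gamma(s,r)=B(\tau_P)-B(r)-c\int_s^rD(t)\exp\Big\{\int_t^rk\Big\}dt .
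\]
Let $r^*$ be the unique solution of $\Gamma(s(r),r)=0$, and let $s^*=s(r^*)$. Thus $[s^*,r^*]$ is the longest phase of doubt that she will tolerate. If instead $\tau_A\ge\tau_P$, set $s^*=r^*=\tau_P$. In either case, let
\[
L_1=\int_{s^*}^{r^*}k,\qquad L^*=L_1+\int_0^{s^*}(k-c).
\]
For $L(\sigma)\le L^*$, define dates $\tau_M\le\tau_S\le\tau_R$ as follows.
\begin{itemize}
\item If $L(\sigma)\le L_1$, then $\tau_R$ solves $\int_{s(\tau_R)}^{\tau_R}k=L(\sigma)$, and $\tau_M=\tau_S=s(\tau_R)$.
\item If $L(\sigma)>L_1$, then $\tau_R=r^*$, $\tau_S=s^*$, and $\tau_M$ solves $\int_{\tau_M}^{s^*}(k-c)=L(\sigma)-L_1$.
\end{itemize}

\begin{prop}\label{four}(Decreasing Hazard Rate.) Assume {\normalfont(M)} and {\normalfont(F)}. Then $\sigma^*=1-e^{-L^*}$. For $\sigma<\sigma^*$ there is exactly one equilibrium with beneficial search. It is given by the table, with the remaining stopping probability placed at $\tau_P$.
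\begin{center}\normalfont
\begin{tabular}{llccc}
Phase & Dates & Faking rate $\lambda$ & Stopping rate $-y'/y$ & Response $a$\\\hline
Trust & $[0,\tau_M)$ & $0$ & $0$ & $1$\\
Preemption & $[\tau_M,\tau_S)$ & $k-c$ & $m$ & $1$\\
Doubt & $[\tau_S,\tau_R)$ & $k$ & $0$ & $\alpha_{\tau_R}$\\
Restored trust & $[\tau_R,\tau_P)$ & $0$ & $0$ & $1$
\end{tabular}
\end{center}
The principal's payoff is $u_P^{FB}(\tau_M)+(\theta-\mu)(1-\sigma)\Gamma(\tau_S,\tau_R)$. The agent's payoff is $u_A^{FB}(\tau_M)$ if $\tau_M>0$, and $\beta+(\mu-\beta)\alpha_{\tau_R}(0)$ otherwise. If $\tau_P<\infty$, then
\[
\sigma^*\le\bar\sigma\equiv1-\exp\Big\{-\int_0^{\tau_P}(k-c)\Big\},
\]
with equality if and only if $\tau_A\ge\tau_P$.
\end{prop}

When $\tau_A\ge\tau_P$, the last two phases are empty and this is the equilibrium of \citet{B2023}. When $0<\tau_A<\tau_P$ and $\sigma$ is small, faking is confined to a short window around $\tau_A$. The acceptance probability dips and recovers within that window, and the principal never quits early. The window widens with $\sigma$ until she is just willing to sit through it. Any further faking must take place earlier, in a preemption phase. The proposition also covers Poisson news with $\phi_P<H<\phi_A$, where $\tau_A=0$ and $\tau_P=\infty$.

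If the agent always wants to keep searching, a closed form is available without monotonicity. Let $R=\{t<\tau_P:B(t)=\max_{s\le t}B(s)\}$ be the set of dates at which the principal's first-best payoff is at a record level.

\begin{prop}\label{patient}(Patient Agent.) Suppose that $H>\phi_A$ on $[0,\tau_P)$. In any equilibrium with beneficial search, $a=1$, and there is $\tau_M\in(0,\tau_P]$ such that $\lambda=k-c$ on $R\cap[\tau_M,\tau_P)$, $\lambda=0$ elsewhere, and $U_P=u_P^{FB}(\tau_M)$.
\begin{enumerate}
\item[(i)] Under {\normalfont(F)}, $\int_{R\cap[\tau_M,\tau_P)}(k-c)=L(\sigma)$ and $\sigma^*=1-\exp\{-\int_R(k-c)\}$.
\item[(ii)] If $\tau_P=\infty$, then never faking and never stopping is an equilibrium for every $\sigma$. It is the only one with beneficial search if $\int_R(k-c)=\infty$.
\end{enumerate}
\end{prop}

\subsection{Equilibrium Without Beneficial Search}

If the principal stops at once, the agent is indifferent among all strategies. As \citet[Lemma 2]{B2023} observes, an equilibrium without beneficial search therefore exists exactly when some faking strategy holds her best payoff to $\theta$.

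\begin{prop}\label{not}(Equilibrium Without Beneficial Search.) There is $\lsig\in(0,1)$, independent of $\beta$, such that an equilibrium without beneficial search exists if and only if $\sigma\ge\lsig$.
\begin{enumerate}
\item[(i)] Under {\normalfont(N)}, $\lsig\le\sigma^*$. If {\normalfont(F)} also holds and $\sigma\ne\sigma^*$, then in every such equilibrium the principal stops at time zero with probability one.
\item[(ii)] Under {\normalfont(M)}, $\lsig=1-\exp\{-\int_0^{r_0}k\}$, where $r_0\in(0,\tau_P)$ is the unique solution of $\Gamma(0,r_0)=0$. If {\normalfont(F)} also holds, then $\lsig=\sigma^*$ when $s^*=0$, and $\lsig<\sigma^*$ when $s^*>0$.
\end{enumerate}
\end{prop}

Under (M), A1 and A2, we have $s^*=\tau_P>0$, and so $\lsig<\sigma^*=\bar\sigma$. For $\sigma\in[\lsig,\bar\sigma)$ both kinds of equilibrium exist, contrary to Proposition 3 of \citet{B2023}.\footnote{The proof there passes from an inequality $f(t)\le1-\int_0^tpf$, with $p>0$ and $f(0)=1$, to $f(t)\le\exp\{-\int_0^tp\}$. This step is valid if the corresponding integral inequality holds from every starting date, but it is available only from date zero. Propositions 1 and 2 of that paper are unaffected.} The threshold $\bar\sigma$ comes from faking at rate $k-c$, which keeps the principal indifferent throughout. But early fakes hurt her more than late ones. Faking at the higher rate $k$ until $r_0$ deters search with less total probability.

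Under A2 the agent would not carry out this threat if the principal did search. Call an equilibrium \emph{credible} if, for every finite $t>0$ with $F_A(t)<1$, the distribution $F_A$ conditioned on $(t,\infty]$ is the faking strategy of some equilibrium of the game that starts at $t$. That game has hazard rate $H(t+\cdot)$, and its agent is manipulative with the posterior probability $\sigma(1-F_A(t))/x(t)$.

\begin{prop}\label{cred}(Credibility.) Assume {\normalfont(M)} and {\normalfont(F)}. The equilibrium of Proposition \ref{four} is credible. A credible equilibrium without beneficial search exists if and only if $\sigma\ge\sigma^*$. Hence, for every $\sigma\neq\sigma^*$, there is a unique credible equilibrium outcome.
\end{prop}

\section{Conclusion}

The threshold for beneficial search and the uniqueness of the faking strategy depend neither on a small bias nor on a decreasing hazard rate. Both follow from the fact that candidate equilibria are ordered. The form of the distortion does depend on the bias. An agent who wants a longer search provokes early quitting, while one who wants a shorter search first provokes doubt. I have obtained the formula for $\lsig$ and the credibility result only under (M). Their counterparts for general hazard rates remain open.

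\section{Appendix}

Throughout, $\tau=\tau_P$ and $z^-=\max\{-z,0\}$. Statements about $\lambda$ and about derivatives hold almost everywhere.

\subsection{Proof of Proposition \ref{struc}}

\begin{lemma}\label{rent} In an active equilibrium, $U_A>\beta$.\end{lemma}

\begin{proof}
Write $U_P=\theta P_S+P_R$, where $P_S$ is the ex ante discounted probability of the safe action and $P_R$ is the ex ante discounted payoff from the risky action. With positive probability the game lasts beyond time zero, so $P_S<1$. Since $U_P\ge\theta$, we have $P_R\ge\theta(1-P_S)$. The agent can imitate the passive type, so
\[
U_A\ge\sigma U_A+(1-\sigma)u_A(\infty)=\beta P_S+P_R\ge\beta P_S+\theta(1-P_S)>\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{struc}]
Take an active equilibrium, and let $\bar t\in(0,\infty]$ be the top of the support of $F_P$.

\textit{Step 1: $J=0$ and $\lambda\le k$.} On $[0,\infty]$ define
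\[
V(t)=\frac{U_A-\beta}{\mu-\beta}-\int_0^tDy(a\ell-b).
\]
By \eqref{uA} and (E1), $V\ge Dya$ everywhere, with equality $F_A$-almost everywhere. Hence $V'\ge-\ell V$. Lemma \ref{rent} gives $V(0)>0$, so $V>0$ at all finite dates. Thus $y(t)a(t)>0$ for $F_A$-almost every finite $t$. By (E2), $J=0$ and $\lambda\le k$. Also, $\lambda=0$ after $\bar t$.

\textit{Step 2: $\tau$ is an optimal stopping time.} By Step 1 and (E2), $a(k-\lambda)=k-\lambda$. So $W\equiv(U_P-u_P)/(\theta-\mu)$ is nonnegative and continuous on $[0,\infty]$, with $W'=-Dx(k-c-\lambda)$. It vanishes on the support of $F_P$, and in particular at $\bar t$.

If $\bar t<\tau$, then $W(\bar t)-W(\tau)=x(\bar t)(B(\tau)-B(\bar t))>0$, which is impossible. So $\bar t\ge\tau$, and $y>0$ on $[0,\tau)$. Integration by parts, with $x(\infty)$ read as a limit, gives
\[
0\le W(\tau)=x(\bar t)\big(B(\bar t)-B(\tau)\big)+\int_\tau^{\bar t}\big(B-B(\tau)\big)\lambda x-\int_\tau^{\bar t}Dx\lambda .
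\]
All three terms are nonpositive. Therefore $W(\tau)=0$, $B(\bar t)=B(\tau)$, and $\lambda=0$ after $\tau$.

\textit{Step 3: The path.} On $[0,\tau)$ put $v=V/(Dy)$ and $w=W/(Dx)$. Then $a\le\min\{v,1\}$. Almost everywhere, $a=v$ on $\{\lambda>0\}$ and $a=1$ on $\{\lambda<k\}$. These two sets cover all dates because $k>0$. This proves $a=\min\{v,1\}$, (P1) and (P3). Step 2 gives (P2) and (P4), and \eqref{pay} holds by definition.

\textit{Step 4: The total $\Lambda$.} The probability of a finite faking time is $(1-e^{-\Lambda})/\sigma$. So $\Lambda\le L(\sigma)$. Strict inequality requires an atom of $F_A$ at $\infty$, and hence $V(\infty)=0$.

Suppose that $V(\infty)=0$ and (F) holds. If $\bar t$ were finite, then $V(\infty)=V(\bar t)>0$. So $\bar t=\infty$, and $B(\infty)=B(\tau)$ by Step 2. Condition (F) now gives $\limsup H<\phi_A$. Hence there is $\kappa\in(0,1)$ such that $\ell-b=\rho+H+m\le\kappa(\rho+H)$ at all late dates. At such dates,
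\[
D(t)y(t)a(t)\le V(t)=\int_t^\infty Dy(a\ell-b)\le\kappa D(t)y(t).
\]
Thus eventually $a<1$, so $\lambda=k$ and $W$ is strictly increasing. This contradicts $W(\bar t)=0$ and proves (i).

\textit{Step 5: The converse.} Change $\lambda$ on a null set so that (P3) holds everywhere. Then $\lambda\le k$, and $a<1$ only where $\lambda=k$, so $a$ is optimal at every date.

By \eqref{uP}, $u_P(t)=\theta+(\theta-\mu)(W(0)-W(t))$ for $t\le\tau$. For $t>\tau$, the difference $u_P(t)-u_P(\tau)$ is a positive multiple of $B(t)-B(\tau)\le0$. With (P4), this gives (E3).

By \eqref{uA} and (P1), $(u_A(t)-\beta)/(\mu-\beta)$ equals $V(0)-D(t)y(t)(v(t)-a(t))$ for $t<\tau$, and $V(0)-V(\tau)$ for $t\ge\tau$. It never exceeds $V(0)$. It equals $V(0)$ wherever $\lambda>0$, and at $\infty$ if $V(\tau)=0$. This gives (E1) and \eqref{pay}.
\end{proof}

\subsection{Proof of Lemma \ref{rank}}

I first record some facts about paths. The function $Z\equiv D(v-1)=V/y-D$ is right-continuous. By (P1) and (P2),
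\begin{align}
dZ&=(\ell Z^--Dm)\,dt+V\,d(1/y),\label{Z}\\
\lambda&=\frac{d}{dt}\ln(1+w)+\psi(w),\qquad\text{where }\psi(w)=\frac{k-c-(\rho+H)w}{1+w}.\label{psi}
\end{align}
The measure $V\,d(1/y)$ is nonnegative. At dates with $k\ge c$, the function $\psi$ is strictly decreasing in $w\ge0$.

\medskip
\noindent\textbf{Observation 1.} On the relatively open set $\{w>0\}$, $y$ is locally constant, so $Z$ is locally absolutely continuous with $Z'=\ell Z^--Dm$. Since $Z'=0$ almost everywhere on $\{Z=0\}$, condition (N) implies that $v\ne1$ almost everywhere on $\{w>0\}$.

\medskip
\noindent\textbf{Observation 2.} If $\lambda=k$ on a nonempty interval $(t_0,t_1)$, then $W$ is strictly increasing there. Hence $t_1<\tau$ and $w>0$ on $(t_0,t_1]$.

\medskip
\noindent\textbf{Observation 3.} Every path has $V(0)>0$. Otherwise $v<1$ near zero, so $\Lambda>0$. Proposition \ref{struc}(ii) with $\sigma=1-e^{-\Lambda}$ would then contradict Lemma \ref{rent}.

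\begin{proof}[Proof of Lemma \ref{rank}]
For any two paths, $\Delta=W_1-(x_1/x_2)W_2$. Since $x_2\ge e^{-\Lambda_2}>0$, (P2) gives
\begin{equation}\label{Delta}
\Delta'=Dx_1(\lambda_1-\lambda_2)(1+w_2),\qquad\Delta(\tau)=0 .
\end{equation}

\textit{Step 1: For any two paths, $\Delta(t_0)>0$ implies $v_1(t_0)>v_2(t_0)$.} Suppose instead that $Z_1(t_0)\le Z_2(t_0)$. Let $t_1\le\tau$ be the first zero of $\Delta$ after $t_0$. On $[t_0,t_1)$ we have $w_1>0$, so $y_1$ is constant. By \eqref{Z}, the difference $Z_1-Z_2$ has no upward jumps there, and it is nonincreasing while it is positive. It therefore never becomes positive, and $v_1\le v_2$ on $[t_0,t_1)$.

By Observation 1, at almost every such date either $v_1<1$, so that $\lambda_1=k$, or $v_2\ge v_1>1$, so that $\lambda_2=0$. In both cases $\lambda_1\ge\lambda_2$. By \eqref{Delta}, $\Delta(t_1)\ge\Delta(t_0)>0$, a contradiction.

\textit{Step 2: The ordering of $w$ and $\lambda$.} On $\{\Delta>0\}$, Step 1 gives $v_1>1$ or $v_2<1$. So $\lambda_1\le\lambda_2$ and $\Delta'\le0$ there. Hence $\{w_1>w_2\}$ is either empty or an interval containing zero. By symmetry the same is true of $\{w_2>w_1\}$, which must be empty when $w_1(0)\ge w_2(0)$. Thus $\Delta$ is nonnegative and nonincreasing, and $\lambda_1\le\lambda_2$ by \eqref{Delta}.

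If $w_1(0)>w_2(0)$, then \eqref{Delta} forces $\lambda_1<\lambda_2$ on a set of positive measure, so $\Lambda_1<\Lambda_2$. Also $y_1(0)=1$, so $V_1(0)=v_1(0)>v_2(0)\ge V_2(0)$.

\textit{Step 3: The ordering of responses.} Suppose that $v_1(t_0)<\min\{v_2(t_0),1\}$. By Steps 1 and 2, $\Delta=0$ and $\lambda_1=\lambda_2$ on $[t_0,\tau)$. Let $(t_0,t_1)$ be the longest interval starting at $t_0$ on which this common rate equals $k$. It is nonempty because $v_1$ is right-continuous.

By Observations 1 and 2, $t_1<\tau$, and $Z_1$ and $Z_2$ solve the same differential equation on $[t_0,t_1]$. Its right side is Lipschitz in $Z$ with the integrable constant $\ell$, so $Z_1(t_1)<Z_2(t_1)$. Since $\lambda_2>0$ on $(t_0,t_1)$, continuity gives $v_2(t_1)\le1$. Hence $v_1(t_1)<1$, and $\lambda_1=k$ just after $t_1$. This contradicts the choice of $t_1$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

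\begin{lemma}\label{exist} For every $\sigma\in(0,1)$ and $\eta\in(0,B(\tau))$, there is a path with $w(0)\ge\eta$ and $\Lambda\le L(\sigma)$ that satisfies at least one of $w(0)=\eta$, $\Lambda=L(\sigma)$, and $V(\tau)=0$. In particular, if there is no equilibrium with beneficial search at $\sigma$, then $w(0)=\eta$.
\end{lemma}

\begin{proof}
The last sentence follows from the first and Proposition \ref{struc}(ii).

\textit{Step 1: A penalized system.} Let $T_n=\min\{n,\tau\}$, with $n$ large enough that $B(T_n)>\eta$. Let $\pi_n(w)=\min\{n,n^2w^-\}$. Let $\chi_n(v)$ equal $1$ for $v\le1$, equal $0$ for $v\ge1+1/n$, and be linear in between. On $[0,T_n]$ consider
\begin{align*}
v'&=(\rho+H+\pi_n(w))v+b-\ell\min\{v,1\},& v(T_n)&=\xi,\\
w'&=(\rho+H)w+k\chi_n(v)(1+w)+c-k,& w(T_n)&=0 .
\end{align*}
The right side is locally Lipschitz and has linear growth in $(v,w)$, with integrable coefficients. So there is a unique solution, and it is continuous in $\xi$. By Gronwall's inequality, $v>2$ throughout if $\xi$ is large, and $v<-2$ throughout if $-\xi$ is large. If $v>2$ throughout, then $\chi_n(v)=0$ and $w(0)=B(T_n)>\eta$. By the intermediate value theorem, some $\xi$ gives a solution $(v_n,w_n)$ with
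\begin{equation}\label{shoot}
\min\Big\{v_n(0),\ w_n(0)-\eta,\ L(\sigma)-\int_0^{T_n}\lambda_n\Big\}=0,\qquad\text{where }\lambda_n=k\chi_n(v_n).
\end{equation}
Because $v_n(0)\ge0$ and the drift at $v=0$ is $b>0$, we have $v_n\ge0$.

\textit{Step 2: A limit.} Put $x_n=\exp\{-\int_0^t\lambda_n\}$, $y_n=\exp\{-\int_0^t\pi_n(w_n)\}$, $V_n=Dy_nv_n$ and $W_n=Dx_nw_n$. Then
\[
V_n'=bDy_n-\ell\min\{V_n,Dy_n\},\qquad W_n(t)=\int_t^{T_n}Dx_n(k-c-\lambda_n).
\]
Thus $|V_n'|\le D(b+\ell)$ and $|W_n'|\le D(k+c)$. Also $V_n(0)\le2+\int_0^\infty D\ell$. Otherwise $v_n\ge V_n>2$ throughout, and the minimum in \eqref{shoot} would be positive.

Extend $\lambda_n$ by zero after $T_n$. Along a subsequence, $\lambda_n/k$ converges weak-$*$ in $L^\infty$ to some $\lambda/k$ with values in $[0,1]$. By Helly's theorem we may assume that $y_n$ converges to a nonincreasing right-continuous $y$ at its continuity points. By the Arzel\`a--Ascoli theorem we may assume that $V_n\to V$ and $W_n\to W$ locally uniformly on $[0,\tau)$. Then $x_n\to x=\exp\{-\int_0^t\lambda\}$ pointwise and $\Lambda\le L(\sigma)$. Dominated convergence and weak-$*$ convergence give
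\[
V'=bDy-\ell\min\{V,Dy\},\qquad W(t)=\int_t^\tau Dx(k-c-\lambda),\qquad V\ge0,\qquad W(0)\ge\eta .
\]

\textit{Step 3: The limit is a path.} Near a date at which $W>0$, we have $\pi_n(w_n)=0$ for large $n$. So $y$ is constant near that date. In particular $y=1$ near zero. Since $V'\ge bDy-\ell V$, it follows that $V>0$ on $(0,\tau)$.

Suppose that $y$ first vanishes at some $\bar t<\tau$. After $\bar t$ we have $v_n=V_n/(Dy_n)\to\infty$, so $\lambda=0$ there. Hence $W(\bar t)=x(\bar t)(B(\tau)-B(\bar t))>0$. Then $y$ is constant near $\bar t$, a contradiction. So $y>0$ on $[0,\tau)$.

If $W$ were negative somewhere, then $\pi_n(w_n)=n$ on a fixed interval for all large $n$, and $y$ would vanish before $\tau$. So $W\ge0$. With $v=V/(Dy)$ and $w=W/(Dx)$, we have shown (P1), (P2) and (P4). Finally, $v_n\to v$ almost everywhere, so $\chi_n(v_n)$ tends to $1$ on $\{v<1\}$ and to $0$ on $\{v>1\}$. This gives (P3).

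\textit{Step 4: The boundary condition.} One of the three terms in \eqref{shoot} is zero for infinitely many $n$. By Observation 3, it is not the first. If it is the second, then $w(0)=\eta$. Suppose that it is the third, and that $\Lambda<L(\sigma)$. Integrals of $\lambda_n$ over bounded intervals converge. So $\tau=\infty$, and along a subsequence there are dates $t_n\to\infty$ with $\lambda_n(t_n)>0$. At these dates $v_n(t_n)\le2$, so $V_n(t)\le2D(t_n)+\int_t^\infty D\ell$ for $t\le t_n$. Letting $n\to\infty$ and then $t\to\infty$ gives $V(\tau)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\Sigma$ be the set of $\sigma$ that admit an equilibrium with beneficial search. I use two facts.
\begin{enumerate}
\item[(a)] A path with $0<w(0)<B(\tau)$ has $\Lambda>0$, so $1-e^{-\Lambda}\in\Sigma$ by Proposition \ref{struc}(ii).
\item[(b)] If an equilibrium with beneficial search at $\sigma'$ has $\Lambda'<L(\sigma')$, then $\Sigma$ contains every $\sigma$ with $L(\sigma)\ge\Lambda'$. Indeed, never faking is optimal in that equilibrium, so we can keep $(x,y,a)$ and adjust the atom of $F_A$ at $\infty$.
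\end{enumerate}

\textit{Step 1: The threshold.} If $\Sigma=(0,1)$, set $\sigma^*=1$. Otherwise take any $\sigma\notin\Sigma$. By Lemma \ref{exist}, for each $\eta\in(0,B(\tau))$ there is a path with $w(0)=\eta$ and total $\Lambda_\eta\le L(\sigma)$. By (a), $\Sigma$ is nonempty.

Take any $\sigma'\in\Sigma$ and a corresponding path, with total $\Lambda'$. For small $\eta$, Lemma \ref{rank} gives $\Lambda'<\Lambda_\eta\le L(\sigma)$. By (b), $\Lambda'=L(\sigma')$. Hence $\sigma'<\sigma$, and $1-e^{-\Lambda_\eta}$ is an element of $\Sigma$ greater than $\sigma'$. So $\Sigma$ lies below its complement and has no largest element. That is, $\Sigma=(0,\sigma^*)$.

\textit{Step 2: Under {\normalfont(F)}, $\sigma^*<1$.} Now $\Lambda=L(\sigma)$ in every active equilibrium, so it is enough to bound $\Lambda$ over all paths. If $\tau<\infty$, then $\Lambda\le\int_0^\tau k$. If $\tau=\infty$, then (F) gives a date $T$ after which $m<0$. By \eqref{Z}, $Z$ is strictly increasing on $[T,\infty)$. So for some $T'\in[T,\infty]$, we have $\lambda=k$ on $(T,T')$ and $\lambda=0$ afterward. The inequality $W(T)\ge0$ implies $c\int_T^{T'}D\le\int_{T'}^\infty Dk$. This bounds $T'$, and hence $\Lambda$, independently of the path.

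\textit{Step 3: Uniqueness and comparative statics.} Two equilibria with beneficial search at the same $\sigma$ have the same $\Lambda$. By Lemma \ref{rank} they have the same $w(0)$. Applying the lemma in both directions, they have the same $\lambda$ and $a$ before $\tau$. After $\tau$, we have $\lambda=0$ and $a=1$.

If $\sigma_1<\sigma_2<\sigma^*$, then $\Lambda_1<\Lambda_2$, so Lemma \ref{rank} forces $w_1(0)>w_2(0)$. The lemma and \eqref{pay} then give all the monotonicity claims, for any selection of equilibria. In particular, the intervals spanned by the possible values of $U_A$ at different $\sigma$ have disjoint interiors. Only countably many of them can be nondegenerate.

Finally, $\theta<U_P\le u_P^{FB}(\tau)$, since fake news cannot help the principal. By Lemma \ref{exist} at $\sigma^*$ and (a), $U_P$ takes every value in $(\theta,u_P^{FB}(\tau))$. Being strictly decreasing, it is continuous and has the stated limits.
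\end{proof}

\subsection{Proofs of Propositions \ref{four} and \ref{patient}}

\begin{proof}[Proof of Proposition \ref{four}]
Under (M), $k>c$ before $\tau$ and $k<c$ after it. Likewise $m>0$ before $\tau_A$ and $m<0$ after it.

\textit{Step 1: The dates are well defined.} Let $\tau_A<r<\tau$. The function $t\mapsto\int_t^rEm$ is strictly decreasing on $[0,\tau_A]$ and negative on $[\tau_A,r)$, and it is strictly decreasing in $r$. Hence $\alpha_r<1$ on $(s(r),r)$, and $\alpha_r(s(r))=1$ if $s(r)>0$. Also, $s(r)$ is continuous and nonincreasing, and it tends to $\tau_A$ as $r\downarrow\tau_A$.

It follows that $\Gamma(s(r),r)$ is continuous and strictly decreasing. It is positive near $\tau_A$ and negative near $\tau$, so $r^*$ exists and is unique. Similarly, $\int_{s(r)}^rk$ increases continuously and strictly from $0$ to $L_1$ on $(\tau_A,r^*]$. Since $k>c$ before $s^*$, the three dates are uniquely defined.

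\textit{Step 2: The table gives a path whenever $L(\sigma)\le L^*$.} Take $\lambda$ and $y$ from the table, with $y(0)=1$. Then $\Lambda=L(\sigma)$. On the four phases, in order, define $Z(t)=D(t)(v(t)-1)$ to be
\[
\int_t^{\tau_M}Dm,\qquad 0,\qquad D(t)(\alpha_{\tau_R}(t)-1),\qquad-\int_{\tau_R}^tDm .
\]
This function is continuous. Inside the four phases it is positive, zero, negative and positive, so (P3) holds. Differentiation, using $\ell=\rho+H+b+m$, verifies \eqref{Z}, which is equivalent to (P1). The stopping rate is nonnegative because $\tau_S\le\tau_A$.

Define $W$ by (P2). Over the four phases it is strictly decreasing, constant, strictly increasing, and strictly decreasing to zero. Moreover $W(\tau_S)=(1-\sigma)\Gamma(\tau_S,\tau_R)\ge0$, with equality if $\tau_M<\tau_S$. So $W\ge0$ and (P4) holds.

It remains to check that $v\ge0$ during doubt. Since $(E\alpha_r)'=bE>0$, this can fail only if $s(r)=0$ and $\alpha_r(0)<0$ for some $r\le r^*$. Now $\alpha_r(0)=1+\int_0^rEm$ is continuous in $r$ and is at least one at $r=\tau_A$. So we would have $\alpha_r(0)=0$ for some $r\in(\tau_A,r^*)$. The construction with $\tau_M=\tau_S=0$ and $\tau_R=r$ would then be a path with $V(0)=0$, contrary to Observation 3.

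\textit{Step 3: Threshold and payoffs.} On this path,
\[
w(0)=B(\tau_M)+(1-\sigma)\Gamma(\tau_S,\tau_R).
\]
This is positive if $L(\sigma)<L^*$ and zero if $L(\sigma)=L^*$. Call the latter path the \emph{critical path}, and write $(\lambda^*,w^*)$ for its components. By Lemma \ref{rank}, every path with $w(0)>0$ has $\Lambda<L^*$. So Proposition \ref{struc} gives $\sigma^*=1-e^{-L^*}$ and the stated payoffs.

If $\tau<\infty$, integrating \eqref{psi} gives $L^*=\int_0^\tau\psi(w^*)\le\int_0^\tau(k-c)$. Equality holds exactly when $w^*\equiv0$, that is, when $\tau_A\ge\tau$.

\textit{Step 4: Uniqueness of $F_P$.} The path of any equilibrium with beneficial search has the same $\lambda$, $w$ and $\min\{v,1\}$ as the one above, by Lemma \ref{rank}. Stopping after $\tau$ is strictly suboptimal, so $F_P$ is carried by $\{w=0\}\cup\{\tau\}$. If $\{w=0\}$ is empty, we are done.

Otherwise $\{w=0\}=[\tau_M,\tau_S]\cap[0,\tau)$, with $\tau_M>0$. We have $v\ge1$ on this set and before it. Since $\lambda>0$ just to the right of each of its points, right-continuity gives $v=1$ on the set. By \eqref{Z}, an atom of $F_P$ at $\tau_M$ would make $Z$ jump up to zero, which is impossible because $Z\ge0$ earlier. So $y(\tau_M)=1$. On the set we have $V=Dy$, and (P1) gives $y'=-my$.
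\end{proof}

\begin{proof}[Proof of Proposition \ref{patient}]
Here $m>0$ on $[0,\tau)$, so (N) holds. Take the path of an equilibrium with beneficial search. Suppose that $Z(t_0)<0$, and let $[t_0,t_1)$ be the longest interval starting at $t_0$ on which $Z<0$. By Observations 1 and 2, $t_1<\tau$, and $Z$ is absolutely continuous on $[t_0,t_1]$ with $Z'\le-\ell Z$. So $Z(t_1)<0$, which by right-continuity contradicts the choice of $t_1$. Hence $v\ge1$ and $a=1$. By Observation 1, $\lambda=0$ on $\{w>0\}$.

Let $A(t)=\int_0^tD\lambda$. Because $\lambda w=0$, (P2) gives $Dw=w(0)-B+A$. Letting $t\to\tau$ shows that $w(0)\le B(\tau)$. Let $\tau_M$ be the first date at which $B=w(0)$. Then $U_P=u_P^{FB}(\tau_M)$.

Skorokhod's lemma \citep[Lemma 3.6.14]{KS1991} states the following. If $f$ is continuous with $f(0)\ge0$, the only continuous nondecreasing $A$ with $A(0)=0$, $f+A\ge0$, and $dA$ carried by $\{f+A=0\}$ is $A(t)=\max_{s\le t}f(s)^-$. Take $f=w(0)-B$. The running maximum of $B$ has derivative $D(k-c)$ on $R$ and zero elsewhere. So differentiating $A$ gives the stated form of $\lambda$.

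Under (F), $\Lambda=L(\sigma)$. As $\sigma\uparrow\sigma^*$, we have $w(0)\downarrow0$ by Proposition \ref{main}, so $\tau_M$ decreases to $\inf\{t:B(t)>0\}$. Before that date the running maximum is constant, so $k=c$ almost everywhere on $R$ there. This proves (i).

If $\tau=\infty$, then $\lambda=0$, $y=1$ and $Z(t)=\int_t^\infty Dm$ define a path with $V(\infty)=0$. It is an equilibrium for every $\sigma$. If $\int_R(k-c)=\infty$, then in any equilibrium with beneficial search, $\Lambda<\infty$ forces $\tau_M=\infty$. So $\lambda=0$, $w>0$ and $y=1$.
\end{proof}

\subsection{Proofs of Propositions \ref{not} and \ref{cred}}

\begin{proof}[Proof of Proposition \ref{not}]
\textit{Step 1: The threshold.} Let $\nu=\sigma F_A+(1-\sigma)\delta_\infty$ be the ex ante distribution of the faking time, and let $\bar U(\nu)=\sup_{t,a}u_P(t)\ge\theta$.

The function $\bar U$ is lower semicontinuous under weak convergence on $[0,\infty]$. To see this, take a continuous $a$ and a finite $t$ with $\nu(\{t\})=0$. The payoff \eqref{pure} is bounded, and it is continuous in $s$ except at $s=t$. Its expectation is therefore continuous at $\nu$. Such pairs $(t,a)$ approximate every payoff with $t>0$, because $u_P$ is left-continuous and any response can be approximated in $L^1(Dk\,dt+D\,d\nu)$ by continuous ones. Stopping at zero always pays $\theta$.

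By compactness, $\bar U$ attains a minimum $U_{\min}(\sigma)$ on the closed set $\{\nu:\nu(\{\infty\})\ge1-\sigma\}$. An equilibrium without beneficial search exists if and only if $U_{\min}(\sigma)=\theta$. The set of such $\sigma$ is closed in $(0,1)$, by compactness and lower semicontinuity. It is an upper interval because $U_{\min}$ is nonincreasing.

This set excludes small $\sigma$, because $\bar U(\nu)\ge(1-\sigma)u_P^{FB}(\tau)$. To see that it is nonempty, let $\lambda=k$ on $[0,r]$ and $\lambda=0$ afterward. The bracket in \eqref{uP} is nonpositive for $t\le r$. For $t>r$ it is at most $-c\int_0^rDx+\int_r^\infty Dk$, which is negative for large $r$. Hence the set is $[\lsig,1)$ for some $\lsig\in(0,1)$. Nothing in this step involves $\beta$.

\textit{Step 2: Part (i).} If $\sigma^*=1$, then $\lsig\le\sigma^*$ trivially. Otherwise, Lemma \ref{exist} at $\sigma^*$ gives $U_{\min}(\sigma^*)\le\theta+(\theta-\mu)\eta$ for all small $\eta>0$. So $\lsig\le\sigma^*$.

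Now assume (F), and take an active equilibrium at $\sigma$ with $U_P=\theta$. Its path has $w(0)=0$ and $\Lambda=L(\sigma)$. Let $\sigma_n\uparrow\sigma^*$, and let $(\lambda_n,w_n)$ belong to an equilibrium with beneficial search at $\sigma_n$. By Lemma \ref{rank}, $\lambda_n$ increases with $n$ and $\lambda_n\le\lambda$. By \eqref{Delta},
\[
w_n(0)\ge(1-\sigma^*)\int_0^\tau D(\lambda-\lambda_n).
\]
The left side tends to zero by Proposition \ref{main}. So $\lambda_n\uparrow\lambda$, and monotone convergence gives $L(\sigma)=L(\sigma^*)$.

\textit{Step 3: The formula in (ii).} The function $\Gamma(0,r)$ is continuous and strictly decreasing on $[0,\tau)$. It is positive at zero and negative near $\tau$, so $r_0$ exists and is unique. Let $\sigma_0=1-\exp\{-\int_0^{r_0}k\}$.

At $\sigma_0$, let the agent use $\lambda=k$ on $[0,r_0]$ and $\lambda=0$ afterward. With an optimal response, $u_P$ decreases on $[0,r_0]$, increases on $[r_0,\tau]$, and decreases thereafter. Also $u_P(\tau)=\theta+(\theta-\mu)(1-\sigma_0)\Gamma(0,r_0)=\theta$. So $\lsig\le\sigma_0$.

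For the reverse inequality, I construct one plan for the principal that works against every faking strategy. Let $K(t)=D(t)\exp\{-\int_0^tk\}$. She stops at $\tau$ and responds with
\[
a(t)=\frac{K(r_0)+c\int_t^{r_0}K}{K(t)}\quad\text{for }t\le r_0,\qquad a(t)=1\quad\text{for }t>r_0 .
\]
This lies in $(0,1]$ because $-K'=(\rho+H+k)K\ge cK$ on $[0,r_0]$. By \eqref{pure}, her payoff against faking time $s$ is $\theta+(\theta-\mu)g(s)$, where
\[
g(s)=\int_0^{\min\{s,\tau\}}D(ak-c)-\mathbf 1\{s<\tau\}D(s)a(s).
\]
On $[0,r_0]$ we have $(Da)'=D(ak-c)$, so $g$ is constant. On $(r_0,\tau)$ we have $g'=D(k-c+\rho+H)>0$. At $\tau$ the function jumps weakly upward and is constant afterward. Hence, against any $F_A$, the expectation of $g$ is at least
\begin{equation}\label{bound}
\sigma g(0)+(1-\sigma)g(\infty),
\end{equation}
with equality if and only if $F_A(r_0)=1$.

Against the faking strategy used above at $\sigma_0$, the response on $[0,r_0]$ does not affect \eqref{uP}, so this plan earns $\theta$. Thus \eqref{bound} is zero at $\sigma_0$. It is strictly decreasing in $\sigma$, so it is positive for $\sigma<\sigma_0$. Hence $\lsig=\sigma_0$.

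\textit{Step 4: Comparing the thresholds.} If $s^*=0$, then $r^*=r_0$ and $\sigma^*=\sigma_0$. If $s^*>0$, then $\Gamma(0,r^*)<\Gamma(s^*,r^*)=0$, so $r^*>r_0$. The critical path holds the principal to $\theta$ at $\sigma^*$, and it has $F_A(r_0)<1$. So \eqref{bound} is negative at $\sigma^*$, which gives $\sigma^*>\sigma_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cred}]
\textit{Step 1: Existence.} After renormalizing $D$, $x$ and $y$, the restriction of a path to $[t,\tau)$ is a path of the game that starts at $t$. So the equilibrium of Proposition \ref{four} is credible, by Proposition \ref{struc}(ii).

For $\sigma\ge\sigma^*$, let the agent fake at time zero with the probability that lowers the posterior to $\sigma^*$, and then follow the critical path. With an optimal response, $u_P\le\theta$. Immediate stopping then gives an equilibrium, and it is credible for the same reason.

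\textit{Step 2: Continuation values.} Take a credible equilibrium with $U_P=\theta$. By (E2), $u_P$ is absolutely continuous, with $u_P'=(\theta-\mu)Dx(\max\{k-\lambda,0\}-c)$. Define
\[
W(t)=\max_{t'\ge t}\frac{u_P(t')-u_P(t)}{\theta-\mu},\qquad w=\frac{W}{Dx}.
\]
Then $W$ is continuous and $W(0)=0$.

Suppose that $w(t)>0$ for some $t<\tau$. Then $J$ has no mass after $t$, and on $[t,\tau)$ the pair $(\lambda,w)$ belongs to a path of the game that starts at $t$. If $F_A(t)<1$, this follows from Proposition \ref{struc}(i), because the continuation equilibrium has beneficial search and $\tau$ is an optimal stopping time in it. If $F_A(t)=1$, use the path with $\lambda=0$, $y=1$, and $v(t)$ large.

\textit{Step 3: $w\le w^*$.} Let $t_0=\inf\{t<\tau:w(t)>0\}$, with $t_0=\tau$ if the set is empty. Then $W=0$ up to and including $t_0$. Suppose that $w(t_1)>w^*(t_1)$ for some $t_1\in(t_0,\tau)$. There are dates $t\in(t_0,t_1)$ arbitrarily close to $t_0$ with $w(t)>0$. Lemma \ref{rank} in the game that starts at such a $t$ gives $w(t)>w^*(t)$ and
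\[
W(t)\ge D(t)x(t)\big(w(t)-w^*(t)\big)\ge D(t_1)x(t_1)\big(w(t_1)-w^*(t_1)\big)>0 .
\]
Letting $t\downarrow t_0$ contradicts $W(t_0)=0$.

\textit{Step 4: $\sigma\ge\sigma^*$.} Before $t_0$, the payoff $u_P$ is nonincreasing, so $\lambda\ge k-c=\psi(0)$. After $t_0$, equation \eqref{psi} holds. By Step 3, $\psi(w)\ge\psi(w^*)$. Integrating, and using \eqref{psi} for the critical path, we obtain for $T<\tau$
\[
L(\sigma)\ge\int_0^T\lambda\ge\ln\frac{1+w(T)}{1+w^*(T)}+\int_0^T\lambda^* .
\]
The logarithm has a nonnegative lower limit as $T\uparrow\tau$. If $\tau<\infty$, this is because $w^*(T)\to0$. If $\tau=\infty$, then for $T>r^*$ the value $w^*(T)$ corresponds to first-best search. The conditional probability of a finite faking time after $T$ tends to zero, and payoffs lie in $[0,1]$. So following the first-best plan shows that $w(T)\ge w^*(T)-o(1)$. In both cases $L(\sigma)\ge L^*$, that is, $\sigma\ge\sigma^*$.

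The final claim follows from Proposition \ref{four} when $\sigma<\sigma^*$, and from Proposition \ref{not}(i) when $\sigma>\sigma^*$.
\end{proof}

\end{document}
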